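\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ddim}{\mathrm{ddim}}
\newcommand{\dist}{\mathbf{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\MST}{MST}

\title{Tight Bounds for Maintaining $(1+\epsilon)$-Approximate\\ Minimum Spanning Trees in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of maintaining a $(1+\epsilon)$-approximate minimum spanning tree (MST) of a changing point set in a metric space of doubling dimension $\ddim$. For a static set of $n$ points, H\"ockendorff, Hommelsheim, Sohler, and Yue obtained the optimal running time
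\[
2^{O(\ddim)}\Big(n\log n+\min\Big\{n^2,\frac n\epsilon\log(1/\epsilon)\Big\}\Big).
\]
Known dynamic algorithms pay a factor $\epsilon^{-O(\ddim)}$ per update.

We give a deterministic algorithm that receives the points one at a time and holds an approximate MST after \emph{every} insertion, within the same total time. When deletions are also allowed, we achieve amortized update time
\[
2^{O(\ddim)}\Big(\log n+\frac1\epsilon\log^2(1/\epsilon)\Big)
\]
with randomization, and the same number of distance queries deterministically. We prove a matching lower bound in constant doubling dimension whenever $n\ge\epsilon^{-1-\Omega(1)}$. Thus insertions are asymptotically free, while deletions multiply the accuracy-dependent term by $\Theta(\log(1/\epsilon))$.
\end{abstract}

\section{Introduction}

A minimum spanning tree (MST) is the cheapest way to connect the points of a finite metric space by direct edges. We consider the approximate problem on a point set $X$ that changes over time. After each update, the algorithm must hold a spanning tree of $X$ of weight at most $(1+\epsilon)\MST(X)$. The points come from a space of \emph{doubling dimension} at most $\ddim$, meaning that each ball is covered by $2^{\ddim}$ balls of half its radius.

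For static inputs, the dependence on $\epsilon$ has been reduced in several steps. In fixed Euclidean dimension $d$, Callahan and Kosaraju~\cite{CK93} obtained time $O(n\log n+n\epsilon^{-d/2}\log(1/\epsilon))$. Arya and Mount~\cite{AM16} obtained $O(n\log n+n\epsilon^{-2}\log^2(1/\epsilon))$. For doubling metrics, Gottlieb and Krauthgamer~\cite{GK13} gave the bound $2^{O(\ddim)}n\log n+\epsilon^{-O(\ddim)}n$. Recently, H\"ockendorff, Hommelsheim, Sohler, and Yue~\cite{HHSY} replaced its second term by $2^{O(\ddim)}n\epsilon^{-1}\log(1/\epsilon)$ and proved a matching lower bound.

Dynamic algorithms have not kept pace. The standard approach maintains a $(1+\epsilon)$-spanner and runs a dynamic minimum spanning forest algorithm~\cite{HLT01} on it. Suitable spanners were given by Gottlieb and Roditty~\cite{GR08}. They also follow from the locality-sensitive orderings of Chan, Har-Peled, and Jones~\cite{CHJ20} in Euclidean space and of La and Le~\cite{LL24} in doubling metrics; see~\cite{BCF26} for light spanners. The resulting update time is $\epsilon^{-O(\ddim)}\log^{O(1)}n$. This approach cannot remove the dimension from the exponent of $1/\epsilon$, since a spanner may need $\epsilon^{-\Omega(\ddim)}n$ edges. The algorithm of~\cite{HHSY} avoids spanners, but it chooses the accuracy of each scale after inspecting the whole input.

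\subsection{Our Results}

Our algorithms use a distance oracle and maintain an explicit list of tree edges; see Definition~\ref{def:model}. No bound depends on the aspect ratio.

\paragraph{Insertions.}
The time bound in the main theorem of~\cite{HHSY} cannot be lowered. We strengthen its conclusion: the same time suffices to solve the problem on every prefix of the input, online.

\begin{theorem}\label{thm:ins}
Let $\epsilon\in(0,1/2)$. A deterministic algorithm maintains a $(1+\epsilon)$-approximate MST under $n$ point insertions in total time
\[
2^{O(\ddim)}\Big(n\log n+\min\Big\{n^2,\frac n\epsilon\log(1/\epsilon)\Big\}\Big).
\]
\end{theorem}

\paragraph{Insertions and deletions.}
Now let $n$ bound the number of points present at any one time, and put
\[
\tau:=\log n+\epsilon^{-1}\log^2(1/\epsilon).
\]

\begin{theorem}\label{thm:dyn}
Let $\epsilon\in(0,1/2)$, and consider point insertions and deletions starting from the empty set.
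\begin{enumerate}[(a)]
\item A deterministic algorithm maintains a $(1+\epsilon)$-approximate MST with $2^{O(\ddim)}\tau$ distance queries and $2^{O(\ddim)}(\tau+\log^4n\log\log n)$ time per update, amortized. The maximum degree of the tree and the amortized number of edge changes are $2^{O(\ddim)}\log(1/\epsilon)$.
\item A randomized algorithm maintains a spanning tree in amortized time $2^{O(\ddim)}\tau$. For each fixed update sequence and each time, the tree is $(1+\epsilon)$-approximate with probability at least $0.99$.
\end{enumerate}
\end{theorem}

\paragraph{Lower bounds.}
The additional logarithm is necessary, so Theorem~\ref{thm:ins} does not extend to deletions.

\begin{theorem}\label{thm:lb}
There is an absolute constant $d_0$ such that the following holds. Fix $\delta\in(0,1]$, let $\epsilon\in(0,1/2)$, and let $n\ge\epsilon^{-1-\delta}$ be sufficiently large. Suppose a randomized algorithm holds a $(1+\epsilon)$-approximate MST with probability at least $2/3$ at each time of each fixed update sequence in doubling dimension $d_0$. Then on some sequence involving at most $n$ points, it makes $\Omega_\delta(\tau)$ distance queries per update in expectation.
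\end{theorem}

For constant dimension and $n\ge\epsilon^{-1-\delta}$, this determines the randomized update time and both the deterministic and the randomized query complexity. It determines the deterministic update time when $1/\epsilon\ge\log^4n$.

\subsection{Technical Overview}

\paragraph{A uniform sample size suffices.}
As in~\cite{CK93,AM16,HHSY}, we join a linear number of cluster pairs by approximate closest pairs, and take the MST of these edges. Arya and Mount search for each pair in a sample of size $\gamma\approx\epsilon^{-1}\log(1/\epsilon)$. Their rule is local, which suits a dynamic algorithm. However, their analysis cuts tree edges along a Euclidean grid, and~\cite{HHSY} explains why that argument is unavailable in doubling metrics. We show that the uniform rule is nevertheless correct. The reason is a packing inequality valid in every metric space (Lemma~\ref{lem:packing}): dense patches, over all scales together, carry only $O(\log(1/\epsilon))$ times the weight of the MST.

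\paragraph{Upper bounds.}
We choose the samples so that an update changes only $O(\log(1/\epsilon))$ of them, each by $O(1)$ points. This gives the term $\epsilon^{-1}\log^2(1/\epsilon)$. For insertions we save a logarithm by shrinking the samples below a critical level. This idea comes from~\cite{HHSY}; here the level moves, and we must pay for each move. Two further arguments make the $\log n$ term additive. Under insertions, the edges can be processed in few batches. Under deletions, a random hierarchy splits the spanning tree computation into instances of size $(\epsilon^{-1}\log n)^{O(1)}$ in fixed dimension.

\paragraph{Lower bounds.}
We hide slightly cheaper edges between clusters, as in~\cite{ANOY14,HHSY}. Our instance has a large permanent part, arranged in a binary hierarchy of depth $\Theta(\log(1/\epsilon))$. A few probe points are repeatedly inserted and deleted. On average, each probe must be tested against $\Omega(\gamma)$ permanent points at every level.

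\subsection{Organization of the Paper}
Sections~\ref{sec:prelim} and~\ref{sec:cover} build the nets and hierarchies. Section~\ref{sec:samples} bounds the sampling error. Sections~\ref{sec:ins}, \ref{sec:dyn}, and~\ref{sec:lb} prove the three theorems in order.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Computational model]\label{def:model}
Points are labels of elements of an unknown metric space. A bound $\ddim\ge1$ on its doubling dimension is given. An oracle returns in unit time the distance $\dist(x,y)$ between any two points inserted so far, including deleted ones. We use a real RAM with the usual word operations, in which $\lfloor\log_2 r\rfloor$ for real $r>0$ and $2^\ell$ for integer $\ell$ also take unit time.
\end{definition}

Access to deleted points is customary in this area~\cite{CG06,GR08,LL24}. The rounded logarithm is not part of the static model of~\cite{HHSY}. We allow it because an online algorithm cannot normalize the aspect ratio in advance. Our lower bounds count only oracle queries.

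Logarithms are binary. We write $f\lesssim g$ for $f\le2^{O(\ddim)}g$. The current point set is $X$, and $W:=\MST(X)$. A set is \emph{$r$-separated} if its pairwise distances are at least $r$. We use the following standard facts.
\begin{itemize}
\item An $r$-separated subset of a ball of radius $R\ge r$ has at most $(2R/r)^{O(\ddim)}$ points.
\item If $S\subseteq X$, then $\MST(S)\le2W$. If $S$ is also $r$-separated and $|S|\ge2$, then $r|S|\le2W$.
\item Every edge on the MST path from $x$ to $y$ has length at most $\dist(x,y)$.
\end{itemize}
We also use four known deterministic data structures.
\begin{enumerate}[(T1)]
\item Insertions and $2$-approximate nearest neighbor queries on $n$ points take time $\lesssim\log n$~\cite{CG06}.
\item A minimum spanning forest of an initially empty $N$-vertex graph can be maintained under edge insertions and deletions in amortized time $O(\log^4N)$~\cite{HLT01}.
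\item A minimum spanning forest of a bounded-degree $N$-vertex graph can be maintained under batches of edge insertions, with time $O(t\log(1+N/t)+t\log\log N)$ for a batch of $t$ edges~\cite[Theorem 4]{AB23}. This builds on~\cite{ABT20}.
\item A rooted tree can support leaf insertions, edge subdivisions, and lowest common ancestor (LCA) queries in constant time~\cite{CH05}. A list can support insertions and order queries in constant time~\cite{DS87}.
\end{enumerate}

\paragraph{Restarts.}
When the number of updates since the last restart reaches the number of points present at that restart, we discard everything and reinsert the current points. This changes amortized bounds by a constant factor. Hence it suffices to handle $O(n)$ updates on at most $n$ distinct points, where $n\ge4$ is known. Let $Y\supseteq X$ be the set of points inserted since the restart, ordered by age, and let $p_1$ be the oldest. A reinserted point keeps its place in $Y$.

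\subsection{Online Nets}

We maintain nested nets $N_\ell\subseteq Y$ for $\ell\in\mathbb Z$, in the style of~\cite{KL04}. The point $p_1$ belongs to all of them. When $p\neq p_1$ arrives, let $h(p)$ be the least $\ell$ with $\dist(p,N_\ell)\le2^\ell$, and let $\pi(p)\in N_{h(p)}$ be a point within that distance. Add $p$ to every $N_\ell$ with $\ell<h(p)$.

Distinct points of $N_\ell$ are more than $2^\ell$ apart. Let $\pi_\ell(y)$ be the first member of $N_\ell$ in the sequence $y,\pi(y),\pi(\pi(y)),\dots$. Since $h$ increases along this sequence, $\dist(y,\pi_\ell(y))<2^{\ell+1}$. Two distinct points of $N_\ell$ are \emph{$\ell$-neighbors} if their distance is at most $2^{\ell+7}$.

\begin{lemma}\label{lem:nets}
The nets and their neighbor lists can be maintained in total time $\lesssim n\log n$. Each $p\ne p_1$ receives a level $\ell_0(p)<h(p)$ such that:
\begin{enumerate}[(1)]
\item for $\ell<\ell_0(p)$, no older point is within distance $2^{\ell+7}$ of $p$;
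\item when $p$ arrives, $N_\ell\cap B(p,2^{\ell+7})$ can be listed in time $\lesssim\log n$ for any given $\ell\ge\ell_0(p)$;
\item $\sum_p(h(p)-\ell_0(p))\lesssim n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Store the nonempty neighbor lists in a dictionary. Keep jump pointers along $\pi$, so that $\pi_\ell(y)$ takes $O(\log n)$ time to find. Let $q$ be a $2$-approximate nearest older neighbor of $p$, given by (T1). Put $r=\dist(p,q)$ and $\ell_0(p)=\lfloor\log r\rfloor-8$. This gives (1).

For (2), note that $r<2^{\ell+9}$. If $v\in N_\ell\cap B(p,2^{\ell+7})$, then $\pi_{\ell+9}(v)$ is within $6\cdot2^{\ell+9}$ of $\pi_{\ell+9}(q)$. These two points are therefore equal or $(\ell+9)$-neighbors. Also, $\pi_k(v)$ and $\pi_{k+1}(v)$ are always equal or $k$-neighbors. So we reach $v$ from $\pi_{\ell+9}(q)$ through at most ten neighbor lists, each of size $\lesssim1$.

For (3), two $\ell$-neighbors cannot both lie in $N_{\ell+7}$. Charge the pair and its level to an endpoint $v$ with $\ell<h(v)\le\ell+7$. Each point is charged $\lesssim1$ times, so there are $\lesssim n$ neighbor relations. Every level $\ell_0(p)+9\le\ell<h(p)$ creates one, between $p$ and $\pi_\ell(q)$.

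To insert $p$, apply (2) for $\ell=\ell_0(p),\ell_0(p)+1,\dots$ until $h(p)$ is found, and then update the lists. By (3), the total time is as claimed.
\end{proof}

\section{A Stable Cover by Hierarchies}\label{sec:cover}

In place of well-separated pairs, we use a few hierarchical partitions in which no point ever changes its cluster. Such stable covers are due to La and Le~\cite{LL24}. We give a short construction of the variant needed here.

\begin{definition}[Hierarchy]
The \emph{levels} of a hierarchy of step $s\ge2$ form a residue class modulo $s$. For each level $\ell$, each $v\in N_\ell$ has a parent $f_\ell(v)\in N_{\ell+s}$, fixed when $v$ arrives. We require $\dist(v,f_\ell(v))\le3\cdot2^{\ell+s}$, and $f_\ell(v)=v$ if $v=p_1$ or $\ell+s<\ell_0(v)$.

The \emph{center} $z_\ell(x)$ equals $x$ at all sufficiently low levels, and $z_{\ell+s}(x)=f_\ell(z_\ell(x))$. A level-$\ell$ \emph{cluster} is a maximal nonempty set of points of $X$ with the same center $z_\ell$. Its \emph{children} are the level-$(\ell-s)$ clusters inside it.
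\end{definition}

Summing a geometric series gives $\dist(x,z_\ell(x))\le4\cdot2^\ell$. Thus a level-$\ell$ cluster has diameter at most $8\cdot2^\ell$ and at most $2^{O(s\cdot\ddim)}$ children.

A \emph{node} $U$ is a cluster with at least two children, and $\ell(U)$ denotes its level. The nodes and the points of $X$ form the \emph{compressed tree}. We list its leaves in a depth-first order. A \emph{gap} is a pair of consecutive leaves, and its level is the level of their LCA.

\begin{lemma}\label{lem:tree}
Given the parents, the compressed tree and its gaps can be maintained in amortized time $\lesssim\log n$. An update creates or destroys at most one node and at most three gaps. Surviving gaps keep their levels.
\end{lemma}

\begin{proof}
View the parent relation as a tree on the pairs $(v,\ell)$ with $v\in N_\ell$. By Lemma~\ref{lem:nets}(3), only $\lesssim n$ of its edges have $f_\ell(v)\neq v$. Store the endpoints of these edges, a leaf for each point of $Y$, and a root at level $\infty$. Join each stored vertex to its nearest stored ancestor. This tree grows by leaf insertions and edge subdivisions, located by dictionary searches.

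Use (T4) for LCAs. Keep the Euler tour in a balanced search tree, with the points of $X$ marked. In $O(\log n)$ time we find the marked predecessor and successor of an updated point $p$. The lower of their LCAs with $p$ is the parent of $p$ in the compressed tree. If this node is new, its other child in that tree is the LCA of the first and last other marked leaves below it. The order of existing leaves and their centers never change, which gives the remaining claims.
\end{proof}

\begin{lemma}[Cover]\label{lem:cover}
We can maintain $\lesssim1$ hierarchies of step $6$ in amortized time $\lesssim\log n$ with the following property. For all distinct $x,y\in X$, some hierarchy has a node $U$ with $2^{\ell(U)}\le8\,\dist(x,y)$ such that $x$ and $y$ lie in different children of $U$, both of diameter less than $\dist(x,y)$.
\end{lemma}

\begin{proof}
At each level $\ell$, color a new point of $N_\ell$ by the least positive integer not used by its $\ell$-neighbors. This takes $\lesssim1$ colors. There is one hierarchy for each color $c$ and each residue modulo $6$.

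When $v\in N_\ell$ arrives, look for a point $u\in N_\ell$ of color $c$ within distance $40\cdot2^\ell$, allowing $u=v$. There is at most one, since two would be neighbors. Set $f_\ell(v)=\pi_{\ell+6}(u)$ if $u$ exists, and $f_\ell(v)=\pi_{\ell+6}(v)$ otherwise. The parent is within $168\cdot2^\ell\le3\cdot2^{\ell+6}$ of $v$. Lemmas~\ref{lem:nets} and~\ref{lem:tree} give the remaining requirement on parents and the running time.

Given $x,y$, choose $\ell$ with $8\cdot2^\ell<\dist(x,y)\le16\cdot2^\ell$. Let $u$ be the oldest point of $N_\ell\cap B(x,20\cdot2^\ell)$. Take the hierarchy for the color of $u$ and the residue of $\ell$. Both $z_\ell(x)$ and $z_\ell(y)$ lie in that ball, so both have parent $\pi_{\ell+6}(u)$. Hence $x$ and $y$ share a cluster of level $\ell+6$, whose children have diameter at most $8\cdot2^\ell<\dist(x,y)$.
\end{proof}

\section{Samples of Bounded Size}\label{sec:samples}

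\subsection{A Packing Inequality Across Scales}

For an integer $K\ge1$, a \emph{patch} of level $\ell$ is a triple $(\ell,j,S)$, where $\ell,j$ are integers with $\ell-K\le j\le\ell$, and $S\subseteq X$ is a $2^j$-separated set with
\[
\diam(S)\le8\cdot2^\ell\qquad\text{and}\qquad 2^j|S|\ge144\cdot2^\ell .
\]
The next lemma does not use the doubling property. It is similar in spirit to Schul's arguments for the analyst's traveling salesman theorem~\cite{Sch07}.

\begin{lemma}\label{lem:packing}
Consider a finite family of patches in which any two patches of the same level $\ell$ are at distance at least $2^\ell$. Then $\sum_{(\ell,j,S)}2^j|S|\le8(K+6)W$.
\end{lemma}

\begin{proof}
Restrict to the patches whose levels lie in one residue class modulo $K+6$, and let $\Sigma$ be their part of the sum. We show that $\Sigma\le8W$.

Embed $X$ isometrically in $\ell_\infty^{|X|}$. Draw the MST with straight segments, obtaining a connected set $\Gamma$ of length at most $W$. For a patch $P=(\ell,j,S)$, its \emph{large ball} $B_P$ has radius $9\cdot2^\ell$ and is centered at a point of $S$. Its \emph{small balls} have radius $2^j/4$ and are centered at the points of $S$. All balls are closed and are assigned level $\ell$.

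Distinct small balls of level $\ell$ are at least $2^{\ell-K}/2$ apart. A large ball $B_Q$ of lower level has diameter at most $18\cdot2^{\ell-K-6}<2^{\ell-K}/2$. Therefore:
\begin{enumerate}[(i)]
\item $B_Q$ meets at most one small ball of level $\ell$;
\item if $B_Q$ meets a small ball of $P$, then $B_Q\subseteq B_P$.
\end{enumerate}
Among the small balls that meet $B_Q$ and have higher level than $Q$, call the one of least level the \emph{owner} of $Q$. By (i), each patch has at most one owner. The \emph{free part} of a small ball is what remains after removing all large balls of lower level. The free parts are pairwise disjoint.

We claim that a small ball $b$ is covered by its free part and the large balls of the patches it owns. Let $z\in b$ be outside the free part. Choose $Q$ of highest level below that of $b$ with $z\in B_Q$. If the owner of $Q$ were not $b$, it would belong to a patch $P$ of intermediate level. Then $z\in B_P$ by (ii), contradicting the choice of $Q$.

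Let $b$ have center $x$ and radius $2^j/4$. Since $\Gamma$ contains $x$ and leaves $b$, the $1$-Lipschitz map $z\mapsto\|z-x\|$ sends $\Gamma\cap b$ onto $[0,2^j/4]$. By the claim,
\[
2^j/4\le\operatorname{length}(\Gamma\cap\text{free part of }b)+\sum_{Q\text{ owned by }b}\diam(B_Q).
\]
Summing over all small balls gives $\Sigma/4\le W+18\sum_{(\ell,j,S)}2^\ell\le W+\Sigma/8$.
\end{proof}

\subsection{The Sampling Error}

Let $\Lambda\lesssim1$ bound the number of level-$(j-6)$ clusters of one cover hierarchy that meet a ball of radius $8\cdot2^j$. In particular, a node has at most $\Lambda$ children. For a large absolute constant $C$, put
\[
K:=\lceil\log(1/\epsilon)+C\cdot\ddim\rceil,\qquad
\gamma:=\text{the least power of two that is at least }144\Lambda K2^K .
\]
Then $K\lesssim\log(1/\epsilon)$ and $\gamma\lesssim\epsilon^{-1}\log(1/\epsilon)$. We will bound every error by $\lesssim2^{-K}W$, with hidden constants independent of $C$. A suitable $C$ then makes the total error at most $\epsilon W$.

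A node $U$ is \emph{crowded at level $j$} if $\ell(U)-K\le j\le\ell(U)$ and $U$ contains more than $\gamma$ clusters of level $j-6$.

\begin{corollary}\label{cor:crowded}
Consider any set of nodes of a cover hierarchy, each crowded at some level $j(U)$. Then $\sum_U2^{j(U)}\lesssim2^{-K}W$.
\end{corollary}

\begin{proof}
A maximal $2^{j(U)}$-separated subset $S$ of $U$ has $|S|\ge\gamma/\Lambda\ge144K2^K$. So $(\ell(U),j(U),S)$ is a patch. Each level-$\ell$ cluster is within $2^\ell$ of $\lesssim1$ others. Greedy coloring thus splits the patches into $\lesssim1$ families to which Lemma~\ref{lem:packing} applies. It follows that $K2^K\sum_U2^{j(U)}\lesssim KW$.
\end{proof}

Our algorithms give each node $U$ of the cover a \emph{resolution} $j(U)<\ell(U)$, which is a level of its hierarchy, and a \emph{sample} $R(U)\subseteq U$ that meets every level-$j(U)$ cluster in $U$. We allow $j(U)=-\infty$ when $R(U)=U$. Call $U$ \emph{coarse} if $j(U)\ge\ell(U)-K$.

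\begin{lemma}\label{lem:error}
Let $G$ be a graph on $X$. Suppose that for every node $U$ and any two of its children $A,A'$, the graph has an edge between $A$ and $A'$ of length at most $\dist(R(U)\cap A,R(U)\cap A')$. Then $G$ is connected, and
\[
\MST(G)-W\lesssim2^{-K}W+\sum_{U\text{ coarse}}2^{j(U)} .
\]
\end{lemma}

\begin{proof}
This is the exchange argument of~\cite{CK93}. Assign each edge $xy$ of an MST $T^*$ to a node $U$ and children $A\ni x$, $A'\ni y$ as in Lemma~\ref{lem:cover}. Replace it by the promised edge $x'y'$ of $G$.

Since $\dist(x,x')$ and $\dist(y,y')$ are less than $\dist(x,y)$, the paths of $T^*$ from $x$ to $x'$ and from $y$ to $y'$ use only edges shorter than $xy$. By induction on length, the replacements connect the ends of every edge of $T^*$. The same observation shows that two edges of $T^*$ assigned to one pair $A,A'$ would create a cycle. So each node receives at most $\Lambda^2$ edges.

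The sample has points within $8\cdot2^{j(U)}$ of $x$ and of $y$, in $A$ and $A'$ respectively. The replacement therefore adds at most $16\cdot2^{j(U)}$. If $U$ is not coarse, this is at most $128\cdot2^{-K}\dist(x,y)$. Now sum over the edges of $T^*$.
\end{proof}

\section{An Optimal Algorithm for Insertions}\label{sec:ins}

In this section $Y=X$. We first maintain a graph $G$ to which edges are only added. Each hierarchy of the cover contributes its edges separately, so fix one of them.

\subsection{The Algorithm}

The \emph{rank} $\rho(p)$ is the level of the lowest cluster containing $p$ and an older point, with $\rho(p_1)=\infty$. Ranks never change. The points of rank greater than $j$ are exactly the oldest points of the level-$j$ clusters. Let $n_a$ be the number of points of rank $a$. For a level $a\le\ell(U)$, let $c_U(a)$ be the number of points of $U$ of rank at least $a$. This is also the number of level-$(a-6)$ clusters in $U$.

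We keep a \emph{critical rank} $a^*$, initially the rank of the second point. If, after inserting a point of rank $a$, we have $2^{a/4}n_a>2\cdot2^{a^*/4}n_{a^*}$, we \emph{switch} by setting $a^*:=a$. Consequently,
\begin{equation}\label{eq:critical}
n_a\le2\cdot2^{(a^*-a)/4}\,n_{a^*}\qquad\text{for all finite }a.
\end{equation}
Define the caps $\gamma_a:=\gamma\cdot\min\{1,2^{(a-a^*)/2}\}$. Let $j(U)$ be the highest level $j<\ell(U)$ such that $j<\ell(U)-K$ or $c_U(j)>\gamma_j$. Let
\[
R(U):=\{p\in U:\rho(p)>j(U)\}.
\]
To \emph{scan} a point $p$, visit all nodes $U\ni p$ with $j(U)<\rho(p)\le\ell(U)$. For each child $A$ of $U$ not containing $p$, compare $p$ with all points of $R(U)\cap A$, and add the shortest of these edges to $G$.

When a point arrives, we update $a^*$ and scan the point. After a switch, we also scan every point whose rank is finite and at least $a^*-2\log\gamma$.

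\subsection{Analysis}

\begin{lemma}\label{lem:ins-error}
After each insertion, $\MST(G)-W\lesssim2^{-K}W$.
\end{lemma}

\begin{proof}
We claim that any two points of $R(U)$ in different children of $U$ have been compared. Without a switch, $j(U)$ cannot decrease. So an existing sample gains at most the new point, which is scanned. A new node has only two children, one of which is the new point.

Now suppose a switch occurs. Let $p,q\in R(U)$ lie in different children, with $\rho(p)\le\rho(q)$. Only one point of $U$ has rank above $\ell(U)$, so $\rho(p)\le\ell(U)$. If equality holds, both points are the oldest in their children, and they were compared when the younger one arrived. Otherwise $1\le c_U(\rho(p))\le\gamma_{\rho(p)}$. Then $\rho(p)\ge a^*-2\log\gamma$, and $p$ is scanned now. This proves the claim, so Lemma~\ref{lem:error} applies.

A coarse node with $j(U)\ge a^*$ is crowded at $j(U)$, and Corollary~\ref{cor:crowded} handles all such nodes. Fix a level $j<a^*$. By~\eqref{eq:critical}, there are $O(2^{(a^*-j)/4}n_{a^*})$ points of rank at least $j$. A coarse node with $j(U)=j$ contains more than $\gamma_j$ of them, and each point lies in at most $K$ such nodes. The remaining contribution is therefore
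\[
O\Big(\sum_{j<a^*}2^j\cdot\frac{K\,2^{3(a^*-j)/4}\,n_{a^*}}{\gamma}\Big)=O\Big(\frac K\gamma\,2^{a^*}n_{a^*}\Big)=O(2^{-K}W).
\]
The last step uses $1\le n_{a^*}<|N_{a^*-6}|\le2W/2^{a^*-6}$.
\end{proof}

\subsection{Time Complexity}

\begin{lemma}\label{lem:ins-time}
Maintaining $G$ takes total time $\lesssim n(\log n+\gamma)$ and adds $\lesssim nK\sqrt\gamma$ edges.
\end{lemma}

\begin{proof}
Keep the points grouped by rank. Each point $p$ stores its ancestor of level $\rho(p)$. Each node stores its oldest point and the counts $c_U(a)$ for $\ell(U)-K\le a\le\ell(U)$. An insertion changes the counts of $O(K)$ nodes, and a new node obtains its counts from its children.

A scan of a point of rank $a$ visits only nodes with levels in $[a,a+K]$. At each of them we compute $j(U)$ from the counts. We list $R(U)\cap A$ in time linear in its size by descending in the compressed tree. So the scan takes time $\lesssim K^2$ plus a constant times the number of comparisons, and it adds $\lesssim K$ edges.

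Classify a comparison with $q$ at node $U$ by $b=\min\{a,\rho(q)\}$. At most $\Lambda$ comparisons have $b=\ell(U)$. The others have $j(U)<b<\ell(U)$, and hence $c_U(b)\le\gamma_b$. For fixed $b$, all their partners $q$ lie in the highest such node and have rank at least $b$. So there are at most $\gamma_b$ of them. The scan thus takes time $\lesssim K^2+\sum_{b\le a}\gamma_b$, where
\begin{equation}\label{eq:scan}
\sum_{b\le a}\gamma_b=
\begin{cases}
O(\gamma\,2^{(a-a^*)/2}),&a\le a^*,\\
O(\gamma\,(a-a^*)),&a>a^*.
\end{cases}
\end{equation}

First consider the scans on arrival. Those with $a\le a^*$ cost $\lesssim\gamma$ each. Fix $b<a$. By~\eqref{eq:critical}, at most $2\cdot2^{-(a-b)/4}n_b$ points of rank $a$ are scanned on arrival with $a^*=b$, where $n_b$ is the final count. Summing~\eqref{eq:scan} over $a$ and $b$ gives $\lesssim\gamma n$.

Next consider a switch. By~\eqref{eq:critical}, it scans $O(\sqrt\gamma\,n_{a^*})$ points. By~\eqref{eq:scan}, its time is
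\[
\lesssim K^2\sqrt\gamma\,n_{a^*}+\gamma\,n_{a^*}\sum_{i\ge0}\big(2^{i/4-i/2}+i\,2^{-i/4}\big)\lesssim\gamma\,n_{a^*}.
\]
The value $2^{a^*/4}n_{a^*}$ more than doubles from one switch to the next. Hence $n_a$ at least doubles between two switches to the same rank $a$. The values $n_{a^*}$ at all switches therefore sum to at most $2n$, and both bounds follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ins}}

While $n\le\epsilon^{-1}\log(1/\epsilon)$, we maintain an exact MST in $O(n)$ time per insertion~\cite{SP75}. For larger $n$, it remains to extract a tree from $G$. We cannot spend $\log n$ time on each edge, so we collect the edges and \emph{flush} them in batches.

\paragraph{Stages.}
Let $D=\max_{x\in X}\dist(p_1,x)$, so that $D\le W\le nD$. Let $Z$ be the least power of two with $Z\ge2^Kn$. \emph{Stage $k$} consists of the insertions after which $Z^k\le D<Z^{k+1}$. In stage $k$, call $p_1$ and the points from stages at most $k-2$ \emph{old}. The star joining $p_1$ to the other old points has weight at most $nD/Z\le2^{-K}W$.

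We run (T3) on $G$ with the old points contracted to one vertex. Only edges added in stages $k-1$ and $k$ matter. At the start of a stage, we build this structure afresh and flush. After any flush, the output is the star together with the MST of the contracted graph. By Lemma~\ref{lem:ins-error}, its error is $\lesssim2^{-K}W$.

\paragraph{Between flushes.}
Attach each new point $p$ to a $2$-approximate nearest older neighbor $q$, at distance $r_p$. Give it the charge $\sigma_p=r_p+D/n$. We flush as soon as the charges since the last flush exceed $2^{-K}W_0/\log n$, where $W_0$ is the weight of the output at that flush.

The insertion of $p$ raises the output weight by $r_p$. We claim that it lowers $W$ by $\lesssim\sigma_p\log n$. Any two neighbors $y,y'$ of $p$ in the new MST satisfy $\dist(y,y')\ge\max\{\dist(p,y),\dist(p,y')\}$. So each dyadic range of distances in $[r_p/2,2D]$ contains $\lesssim1$ neighbors. Moving all edges of $p$ to $q$ connects the previous point set at an extra cost of
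\[
\lesssim r_p\log(8D/r_p)=O(\sigma_p\log n).
\]
This proves the claim. The error thus remains $\lesssim2^{-K}W$ between flushes.

\paragraph{The cost of flushing.}
Let $\overline W$ be the largest value of $W$ so far, so that $\overline W\le2W$. Consider a period during which $\overline W\in[V,2V)$. The points with $r_p\ge r$ are $r/2$-separated, so the $t$-th largest $r_p$ is $O(V/t)$, as in~\cite{IW91}. The charges in the period therefore total $O(V\log n)$. Each flush they trigger, except the first, consumes $\Omega(2^{-K}V/\log n)$ of them. A stage meets $O(\log(nZ))$ such periods. Hence its number $F$ of flushes satisfies $\log F=O(K+\log\log n)$.

Suppose a stage handles $m$ edges. To get bounded degree, replace each vertex by a zero-weight path with one copy per incident edge. Allocate the $O(m)$ vertices by doubling, which adds $O(\log m)$ batches of total size $O(m)$. By (T3) and concavity, the stage takes time $O(m(K+\log\log n))$. Each edge is handled in at most two stages. By Lemma~\ref{lem:ins-time}, the total is
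\[
\lesssim nK\sqrt\gamma\,(K+\log\log n)\lesssim n(\gamma+\log n),
\]
where we used $K\le\log\gamma$. \qed

\section{Insertions and Deletions}\label{sec:dyn}

A point of high rank may belong to many samples, which makes it expensive to delete. We therefore sample gaps.

\subsection{The Algorithm}

Order the gaps of each cover hierarchy by decreasing level, breaking ties by labels. A gap is a \emph{candidate} for a node $U$ if both its ends lie in $U$ and its level is at least $\ell(U)-K$. Let $L(U)$ be the list of the first $\gamma$ candidates, or of all candidates if there are fewer. Let $R(U)$ be the set of their ends.

For every node $U$ and any two children $A,A'$, the graph $G$ contains a closest pair between $R(U)\cap A$ and $R(U)\cap A'$.

\subsection{Analysis and Time Complexity}

\begin{lemma}\label{lem:dyn}
The graph $G$ has maximum degree $\lesssim K$ and satisfies $\MST(G)-W\lesssim2^{-K}W$. It can be maintained deterministically in amortized time $\lesssim\log n+K\gamma$, with $\lesssim K$ edge changes per update.
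\end{lemma}

\begin{proof}
\emph{Error.} Let $j(U)$ be the highest level of a gap inside $U$ that is not in $L(U)$, or $-\infty$ if there is none. Fewer than $\Lambda\le\gamma$ gaps inside $U$ have level $\ell(U)$, so $j(U)<\ell(U)$. Each level-$j(U)$ cluster in $U$ is a proper interval of its leaves. It therefore contains an end of a higher gap inside $U$, and so it meets $R(U)$.

If $U$ is coarse, it contains more than $\gamma$ gaps of level at least $j(U)$. Thus it is crowded at $j(U)$. Lemma~\ref{lem:error} and Corollary~\ref{cor:crowded} give the error bound.

\emph{Degree.} A gap is a candidate for $O(K)$ nodes, all within $K$ levels above its LCA. A point is an end of at most two gaps in each hierarchy. Hence it belongs to $\lesssim K$ samples.

\emph{Updates.} By Lemma~\ref{lem:tree}, the candidates change at only $O(K)$ nodes of each hierarchy. Recompute their lists from the bottom up. The list $L(U)$ is obtained in time $\lesssim\gamma$ by merging the gaps of level $\ell(U)$ with the lists of its children in the compressed tree. At a surviving node, at most three candidates change, so $R(U)$ changes by $O(1)$ points. We find these by comparing the old and new lists.

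For the closest pairs we use Eppstein's quadtree on the distance matrix~\cite{Epp00}. For each pair of children, assign the sample points to the rows and columns of a $2\gamma\times2\gamma$ matrix. Store the minimum of each nonempty dyadic square. A row or column meets $O(\gamma)$ such squares, so it can be added or removed in $O(\gamma)$ time. A new pair of children always has the inserted point as one side, so its matrix has just one row to fill. Each affected node therefore costs time $\lesssim\gamma$ and changes $\lesssim1$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}(a)]
Run (T2) on $G$, merging parallel edges. This needs no further distance queries, and each change of $G$ changes $O(1)$ forest edges. We have $K\gamma\lesssim\epsilon^{-1}\log^2(1/\epsilon)$. Also, $K\log^4n=O(2^K+\log^4n\log\log n)$, by distinguishing whether $2^K\le\log^5n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dyn}(b)}

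We keep the graph $G$ and replace the global forest structure by many small ones. The idea of postponing edges cut by a random partition comes from Andoni, Nikolov, Onak, and Yaroslavtsev~\cite{ANOY14}.

\paragraph{A random hierarchy.}
Put $s=3K+\lceil\log\log n\rceil$ and $M=2^s$. Draw $\theta_0,\theta_1$ independently and uniformly from the multiples of $1/M$ in $[2,3]$. Build one more hierarchy, whose levels are the multiples of $s$. The parent of $v\in N_{(i-1)s}$ is the oldest $u\in N_{is}$ with $\dist(u,v)\le\theta_{i\bmod2}M^i$. Since $\pi_{is}(v)$ qualifies, this parent is determined when $v$ arrives. Lemmas~\ref{lem:nets} and~\ref{lem:tree} maintain the hierarchy in amortized time $\lesssim\log n$.

Call its level-$is$ clusters \emph{$i$-clusters}. Their diameter is at most $\Delta_i:=8M^i$. Let $G'$ consist of $G$ and the gaps of this hierarchy. For an edge $e=xy$, let $m(e)$ be the least $i$ such that $x$ and $y$ share an $i$-cluster. Give $e$ the weight
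\[
w'(e):=\max\{\dist(x,y),\Delta_{m(e)-3}\}\in[\Delta_{m(e)-3},\Delta_{m(e)}].
\]
Every $i$-cluster is connected by gaps of weight at most $\Delta_i$.

\begin{lemma}\label{lem:random}
At any fixed time, $\MST_{w'}(G')\le\MST(G)+2^{1-K}W$ with probability at least $0.99$.
\end{lemma}

\begin{proof}
The nets and $G$ do not depend on the random choices. Call a point $z$ \emph{$i$-exposed} if some $u\in N_{is}$ satisfies
\[
\big|\dist(u,z)-\theta_{i\bmod2}M^i\big|\le20M^{i-1}.
\]
Only $\lesssim1$ points $u$ are close enough to matter, so this has probability $\lesssim1/M$. Suppose $z$ is not $i$-exposed. Then all points within $16M^{i-1}$ of $z$ share an $i$-cluster, because their centers at level $(i-1)s$ lie within $20M^{i-1}$ of $z$ and have the same qualifying parents.

Let $\kappa(t)$ be the number of components of $G$ restricted to edges of length at most $t$. Define $\kappa'(t)$ likewise for $G'$ and $w'$. The two MST weights are the integrals of $\kappa-1$ and $\kappa'-1$ over $t\geq0$.

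Let $t\in[\Delta_i,\Delta_{i+1})$. Suppose an edge $e$ of $G$ has length at most $t$ but $w'(e)>t$. Then $m(e)\ge i+4$. So the center of the $i$-cluster at either end of $e$ is both $(i+2)$-exposed and $(i+3)$-exposed. Let $\xi_i$ count the points of $N_{is}$ within $4M^i$ of $X$ that are exposed in both ways. Since each $i$-cluster is connected at threshold $t$, we get $\kappa'(t)\le\kappa(t)+\xi_i$.

If $\Delta_i\le W$, then $\lesssim W/\Delta_i$ points of $N_{is}$ are within $4M^i$ of $X$. The two exposure events are independent, so
\[
\mathbb E[\Delta_{i+1}\xi_i]\lesssim\Delta_{i+1}\cdot\frac W{\Delta_i}\cdot\frac1{M^2}=\frac WM .
\]
Only $O(K+\log n)$ intervals $[\Delta_i,\Delta_{i+1})$ meet $[2^{-K}W/n,W]$. Over these, the sum of $\Delta_{i+1}\xi_i$ has expectation $\lesssim2^{-2K}W$. By Markov's inequality, it exceeds $2^{-K}W$ with probability $\lesssim2^{-K}$. Thresholds below $2^{-K}W/n$ contribute at most $2^{-K}W$, since $\kappa'\le n$.

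Finally, choose $i$ with $\Delta_i\le W<\Delta_{i+1}$, and fix $z\in X$. Unless $z$ is $(i+2)$-exposed, $X$ is a single $(i+2)$-cluster. In that case all weights are at most $W$, and $\kappa'(t)=1$ for $t\ge W$. The total failure probability is $\lesssim2^{-K}$, which is at most $0.01$ for large $C$.
\end{proof}

\paragraph{Splitting the computation.}
Round $w'(e)$ up to a multiple of $2^{-K}\Delta_{m(e)-3}$. This loses a factor of at most $1+2^{-K}$. Rounded weights are at least the true lengths. By Lemmas~\ref{lem:dyn} and~\ref{lem:random}, it thus suffices to maintain an MST of $G'$ for the rounded weights.

An edge has \emph{class} $i$ if its rounded weight lies in $(\Delta_i,\Delta_{i+1}]$. Its class is then between $m(e)-4$ and $m(e)-1$. Let $G_i$ be the multigraph on the $i$-clusters formed by the edges of class at most $i$ with $m(e)>i$. Take a minimum spanning forest of each $G_i$, and keep its edges of class $i$. Every $i$-cluster is connected by edges of class below $i$. Hence, by Kruskal's rule, the kept edges form an MST of $G'$.

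Each edge occurs in at most four graphs $G_i$, and each edge of $G_i$ lies inside an $(i+4)$-cluster. So $G_i$ splits into pieces with $M^{O(\ddim)}$ vertices and $M^{O(1)}$ distinct weights. Keep edges with equal ends and equal weight in a list, represented by any one member. Each piece then has $M^{O(\ddim)}$ distinct edges. Run (T2) on each piece, subdividing parallel edges and allocating vertices by doubling. An edge update costs amortized time $O((\ddim\cdot s)^4)$.

\paragraph{Locating an edge.}
Keep a second compressed tree of the random hierarchy, on all of $Y$. Extend it by explicit vertices for all clusters within four steps of a node. An insertion adds $O(1)$ vertices to it, by subdivisions and leaf insertions. By (T4), we find the LCA of the ends of $e$, and hence $m(e)$, in constant time. The clusters that identify its pieces, and its ends within them, are at most four steps from this LCA. Each downward step is a binary search among $M^{O(\ddim)}$ children, using order queries on the Euler tour. Rounding the weight and finding its list are binary searches as well. All of this takes $O(\ddim\cdot s)$ time.

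A point update changes $\lesssim K$ edges of $G'$. The time in addition to Lemma~\ref{lem:dyn} is therefore $\lesssim\log n+K(K+\log\log n)^4\lesssim\log n+2^K$. \qed

\section{Lower Bounds}\label{sec:lb}

We prove the two terms of Theorem~\ref{thm:lb} separately. Both proofs use a random input, and $Q$ denotes the number of distance queries. As in~\cite{HHSY}, we append a query to every output edge, so that the algorithm gains nothing by guessing.

\subsection{The Logarithmic Term}

The $\Omega(n\log n)$ bound of~\cite{HHSY} counts comparisons. We need one that counts distance queries, like the known bounds for reconstructing trees~\cite{KZZ03}.

\begin{lemma}\label{lem:logn}
Computing a $2$-approximate MST of $n$ points with probability $2/3$ requires $\Omega(n\log n)$ expected distance queries in constant doubling dimension.
\end{lemma}

\begin{proof}
Give each $x\in\{1,\dots,n\}$ an independent uniform address of $m=\lfloor\frac12\log n\rfloor$ bits. If the longest common prefix of two addresses has length $j<m$, the distance is $2^{m-j}$. For equal addresses it is $|x-y|/n^2$. This is a binary ultrametric whose leaves are replaced by tiny subsets of a line, so its doubling dimension is constant.

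Here $W\le1+m2^m=o(n)$, so a $2$-approximate tree has $o(n)$ edges between different addresses. Hence at least $n/2$ points have a tree neighbor with the same address.

Answer a query by revealing both addresses from left to right, up to the first mismatch. A position with an unrevealed bit is a mismatch with probability $1/2$. So a query reveals at most four new bits in expectation. After the appended queries, a successful run has revealed at least $nm/2$ bits. Thus $4(\mathbb E[Q]+n)\ge nm/3$.
\end{proof}

Together with the accuracy-dependent query bound of~\cite{HHSY}, this shows that Theorem~\ref{thm:ins} is optimal in our model for every sufficiently large constant dimension.

\subsection{Gadget Metric}

Fix integers $k\ge400$ and $q\ge g^2$, where $g=2^{k+1}$. Put $b=g^3q$ and $H=4g^2q$. A \emph{cell} is the subset of the $\ell_1$ plane consisting of $b$ \emph{base points} and $b$ \emph{probes}, namely
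\[
\{(x,gy):0\le x<g^3,\ 0\le y<q\}\quad\text{and}\quad\{(-gx,gy):1\le x\le g^3,\ 0\le y<q\},
\]
with $x,y$ integers. A cell has diameter less than $H$. Each probe is at distance at least $g$ from all other points of its cell. Number the probes $1,\dots,b$.

Place a cell at each leaf of a complete binary tree of height $k$. Let $v$ be an internal vertex of height $i=i(v)$. Its \emph{anchors} are the base points in its right subtree whose first coordinate is divisible by $2^{i+1}$. There are $b/4$ anchors, and those in one cell are at least $2^{i+1}$ apart.

For $1\le t\le b$, the \emph{block} $(v,t)$ consists of all pairs of a probe numbered $t$ in the left subtree of $v$ and an anchor of $v$. It has $2^ib/8$ pairs. In each block, independently mark one uniformly random pair.

Points of one cell keep their $\ell_1$ distance. If the cells of $x$ and $y$ have an LCA $v$ of height $i\geq1$, set
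\[
\dist(x,y)=2^iH-\phi(x,y).
\]
The symmetric \emph{discount} $\phi$ is zero with one exception. If $(x^*,y^*)$ is marked in a block of $v$ and $y$ lies in the cell of $y^*$, then
\[
\phi(x^*,y)=\max\{0,\,2^i-\|y-y^*\|_1\}.
\]

\begin{lemma}
For every choice of marks, $\dist$ is a metric whose doubling dimension is bounded by an absolute constant.
\end{lemma}

\begin{proof}
Note that $0\le\phi\le g\le H$. Let $x,y$ lie in one cell and $z$ in another. Then $\dist(x,y)\le H\le\dist(x,z)$. Moreover, $|\phi(x,z)-\phi(y,z)|\le\|x-y\|_1$. Indeed, $\phi(\cdot,z)$ is $1$-Lipschitz on the base points of a cell, and $\|x-y\|_1\ge g$ if either point is a probe.

For points in three different cells, the LCA heights are $i,i,i'$ with $i'<i$. The two long sides differ by at most $g$, and the short side has length at least $H$. So all triangle inequalities hold.

Without discounts, a ball of radius $r<2H$ lies in one planar cell. A larger ball consists of all cells of a subtree, whose two halves have diameter at most $r/2$. That metric has constant doubling dimension, and discounts change distances by a factor of at most two.
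\end{proof}

The update sequence first inserts all base points. In round $t=1,\dots,b$, it inserts probe $t$ of every cell and then deletes these probes. This makes $3\cdot2^kb$ updates. The \emph{checkpoint} of a round is the moment when all its probes are present.

\begin{lemma}\label{lem:gap}
Let $\epsilon\le k/(4b)$. At the checkpoint of round $t$, let $T$ be a $(1+\epsilon)$-approximate MST. The blocks $(v,t)$ whose marks give a positive discount to an edge of $T$ have total size at least $k2^kb/16$.
\end{lemma}

\begin{proof}
Edges inside cells are shorter than edges between cells, and the latter increase in length with the LCA height. So the MST consists of an MST of each cell and, for each $v$, the marked pair of $(v,t)$, of length $2^{i(v)}(H-1)$. The points present in a cell are connected by its rows, its first column, and one edge to the probe, at cost at most $b+2H$. Since $\sum_v2^{i(v)}=k2^k$,
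\[
W\le2^k\big(b+(k+2)H\big)\le2^{k+1}b .
\]
Let $I$ be the set of vertices $v$ whose mark in round $t$ discounts no edge of $T$. Erasing these marks leaves the weight of $T$ unchanged and raises the optimum by $\sum_{v\in I}2^{i(v)}$. Hence this sum is at most $\epsilon W\le k2^k/2$. The other vertices satisfy $\sum_{v\notin I}2^{i(v)}\ge k2^k/2$. Multiplying by $b/8$ proves the lemma.
\end{proof}

\subsection{Finding the Hidden Pairs}

A query \emph{tests} the pair $(x^*,y^*)$ of block $(v,t)$ if it asks for $\dist(x^*,y)$, where $y$ is in the cell of $y^*$ and $\|y-y^*\|_1<2^{i(v)}$. By the spacing of the anchors, each query tests at most one pair. Its answer is determined by whether that pair is marked. Queries that test no pair have fixed answers. A block is \emph{found} once its marked pair has been tested.

The following is a weighted form of the search lemma of~\cite{HHSY}.

\begin{lemma}\label{lem:search}
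For any adaptive procedure, the expected total size of the found blocks is at most four times the expected number of queries.
\end{lemma}

\begin{proof}
Consider a block of size $\lambda$. Each of its first $\lambda/2$ distinct tests succeeds with conditional probability at most $2/\lambda$. Such a test adds at most $2$ to the expected total. If the block is found later, then $\lambda$ is at most twice the number of its tests. Add these two contributions over all blocks.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

Lemma~\ref{lem:logn}, applied to $n$ insertions, gives $\Omega(\log n)$ queries per update. This suffices when $\epsilon$ is at least a constant depending on $\delta$. Otherwise, choose
\[
k=\Big\lfloor\frac\delta6\log\frac1\epsilon\Big\rfloor\ge400,\qquad q=\Big\lfloor\frac k{4\epsilon g^3}\Big\rfloor .
\]
Since $g^5\le32\epsilon^{-5/6}\le k/(4\epsilon)$, we have $q\ge g^2$. Also $b=\Theta(k/\epsilon)$ and $\epsilon\le k/(4b)$. The gadget has $2^{k+1}b\le\epsilon^{-1-\delta}\le n$ points.

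At each of the $b$ checkpoints, append queries to the fewer than $2^{k+1}b$ tree edges. Querying a discounted edge finds its block. By Lemmas~\ref{lem:gap} and~\ref{lem:search},
\[
4\big(\mathbb E[Q]+2^{k+1}b^2\big)\ge b\cdot\frac23\cdot\frac{k2^kb}{16}.
\]
Thus $\mathbb E[Q]\ge(k/96-2)2^kb^2$, and some fixed choice of marks attains this bound. Dividing by the $3\cdot2^kb$ updates gives $\Omega(kb)=\Omega(\delta^2\epsilon^{-1}\log^2(1/\epsilon))$ queries per update. The larger of the two lower bounds is $\Omega_\delta(\tau)$. \qed

\section{Conclusion}

In constant doubling dimension, and for $n\ge\epsilon^{-1-\Omega(1)}$, an approximate MST costs $\Theta(\log n+\epsilon^{-1}\log(1/\epsilon))$ per point whether the points are given at once or online. With deletions, the cost per update rises to $\Theta(\log n+\epsilon^{-1}\log^2(1/\epsilon))$.

Two gaps remain in the fully dynamic case. Our deterministic algorithm makes an optimal number of queries, but its time has the term $\log^4n\log\log n$ in place of $\log n$. Our lower bound does not cover $n\le\epsilon^{-1-o(1)}$. We also do not address the question of~\cite{HHSY} on the best dependence on $\epsilon$ for Euclidean inputs given by coordinates.

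\begin{thebibliography}{99}\small
\bibitem{AB23} D. Anderson and G. E. Blelloch. Deterministic and work-efficient parallel batch-dynamic trees in low span. arXiv:2306.08786, 2023.
\bibitem{ABT20} D. Anderson, G. E. Blelloch, and K. Tangwongsan. Work-efficient batch-incremental minimum spanning trees with applications to the sliding window model. SPAA, 2020.
\bibitem{ANOY14} A. Andoni, A. Nikolov, K. Onak, and G. Yaroslavtsev. Parallel algorithms for geometric graph problems. STOC, 2014.
\bibitem{AM16} S. Arya and D. M. Mount. A fast and simple algorithm for computing approximate Euclidean minimum spanning trees. SODA, 2016.
\bibitem{BCF26} S. Bhore, J. Conroy, and A. Filtser. Dynamic light spanners in doubling metrics. arXiv:2603.23490, 2026.
\bibitem{CK93} P. B. Callahan and S. R. Kosaraju. Faster algorithms for some geometric graph problems in higher dimensions. SODA, 1993.
\bibitem{CHJ20} T. M. Chan, S. Har-Peled, and M. Jones. On locality-sensitive orderings and their applications. \emph{SIAM J. Comput.}, 2020.
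\bibitem{CG06} R. Cole and L.-A. Gottlieb. Searching dynamic point sets in spaces with bounded doubling dimension. STOC, 2006.
\bibitem{CH05} R. Cole and R. Hariharan. Dynamic LCA queries on trees. \emph{SIAM J. Comput.}, 2005.
\bibitem{DS87} P. F. Dietz and D. D. Sleator. Two algorithms for maintaining order in a list. STOC, 1987.
\bibitem{Epp00} D. Eppstein. Fast hierarchical clustering and other applications of dynamic closest pairs. \emph{ACM J. Exp. Algorithmics}, 2000.
\bibitem{GK13} L.-A. Gottlieb and R. Krauthgamer. Proximity algorithms for nearly doubling spaces. \emph{SIAM J. Discrete Math.}, 2013.
\bibitem{GR08} L.-A. Gottlieb and L. Roditty. An optimal dynamic spanner for doubling metric spaces. ESA, 2008.
\bibitem{HHSY} J. H\"ockendorff, F. Hommelsheim, C. Sohler, and D. Yue. Tight bounds for $(1+\epsilon)$-approximation for minimum spanning trees in doubling metrics. arXiv:2607.13284, 2026.
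\bibitem{HLT01} J. Holm, K. de Lichtenberg, and M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM}, 2001.
\bibitem{IW91} M. Imase and B. M. Waxman. Dynamic Steiner tree problem. \emph{SIAM J. Discrete Math.}, 1991.
\bibitem{KZZ03} V. King, L. Zhang, and Y. Zhou. On the complexity of distance-based evolutionary tree reconstruction. SODA, 2003.
\bibitem{KL04} R. Krauthgamer and J. R. Lee. Navigating nets: simple algorithms for proximity search. SODA, 2004.
\bibitem{LL24} A. La and H. Le. Dynamic locality sensitive orderings in doubling metrics. arXiv:2408.14617, 2024.
\bibitem{Sch07} R. Schul. Subsets of rectifiable curves in Hilbert space---the analyst's TSP. \emph{J. Anal. Math.}, 2007.
\bibitem{SP75} P. M. Spira and A. Pan. On finding and updating spanning trees and shortest paths. \emph{SIAM J. Comput.}, 1975.
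\end{thebibliography}

\end{document}
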